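\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\RN}{\mathrm{N}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\disc}{disc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
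\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\subjclass[2020]{Primary: 11R54; Secondary: 37A17, 11F72}
\keywords{Integral matrices, zeta functions of orders, Siegel transform, unipotent flows}

\begin{document}

\title{Integral Matrices and Zeta Values of Orders: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be a monic polynomial without multiple roots over the integers of a number field. Cai and Deng expressed the leading constant in the count of integral matrices with characteristic polynomial $\chi$ through zeta functions of orders. We give a short proof of the asymptotic formula together with its constant. Equi-distribution is deduced directly from Ratner's measure classification and an elementary bound for Siegel transforms. Ideal classes replace the Brauer--Manin obstruction. The fundamental lemma enters only in the last step, for unit elements. We also correct one local factor in the stated formula.
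\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a number field $F$ of degree $D$, with ring of integers $\CO$, discriminant $\Delta_F$ and class number $h_F$. Fix a monic polynomial $\chi\in\CO[x]$ of degree $n$ which is regular, meaning that it has no multiple root. Write $X$ for the $\CO$-scheme of $n\times n$ matrices with characteristic polynomial $\chi$, and put
\[N(X,T)=\#\{A\in X(\CO): \|A\|\le T\},\qquad \|A\|=\max_{v|\infty}\|A\|_v,\]
where $\|\cdot\|_v$ is the Hilbert--Schmidt norm on $M_n(F_v)$.

Let $\chi=\chi_0\cdots\chi_r$ be the factorization into monic irreducibles, $n_j=\deg\chi_j$ and $d=n(n-1)/2$. The order of growth of $N(X,T)$ was found by Eskin--Mozes--Shah \cite{EMS}, Shapira--Zheng \cite{SZ} and Zhang \cite{Zh}:
\begin{equation}\label{eq:asymp}
N(X,T)\sim C(\chi)\,T^{Dd}(\log T)^r,\qquad T\to\infty.
\end{equation}
The constant was evaluated by Cai and Deng \cite{CD}. The aim of this paper is to obtain \eqref{eq:asymp} and the value of $C(\chi)$ by one short argument.

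Put $K_j=F[x]/(\chi_j)$, $K=F[x]/(\chi)=\prod_jK_j$ and $R=\CO[x]/(\chi)$, and let $\gamma\in R$ be the class of $x$. Define
\[\zeta_R(s)=\sum_{I}[R:I]^{-s},\qquad \zeta_R^*=\lim_{s\to1^+}(s-1)^{r+1}\zeta_R(s),\]
the sum being over the ideals of finite index. In \cite{Yun,CD} one sums over submodules of $\Hom_\Z(R,\Z)$ instead. This gives the same function, since that module is invertible (Section \ref{sec:count}).

Over the rationals the formula reads as follows.

\begin{thm}\label{thm:Q}
If $F=\Q$, then \eqref{eq:asymp} holds with
\[C(\chi)=\zeta_R^*\cdot\frac{w_n\,n^{r-1}\prod_{j=0}^rn_j}{\prod_{k=2}^n\pi^{-k/2}\Gamma(k/2)\zeta(k)},\]
where $w_n$ denotes the volume of the $d$-dimensional Euclidean unit ball.
\end{thm}

This is a special case of the main theorem.

\begin{thm}\label{thm:main}
For every $F$ and every regular $\chi$, \eqref{eq:asymp} holds with
\[C(\chi)=c_\chi\sum_E\phi([E:F])\,\zeta_{R_E}^*,\qquad
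c_\chi=\frac{v_\chi w_n}{|\Delta_F|^d\,\pi^{nr_2}\,\Res_{s=1}\Lambda_F(s)\prod_{k=2}^n\Lambda_F(k)}.\]
The notation is the following.
\begin{itemize}
\item The sum is over the cyclic extensions $E/F$, unramified at all finite and infinite places, which embed over $F$ in every $K_j$. The function $\phi$ is Euler's.
\item A choice of these embeddings makes $K$ an $E$-algebra. Then $R_E=\CO_E[\gamma]=\CO_E[x]/(\chi_E)$, where $\chi_E$ is the characteristic polynomial of $\gamma$ over $E$. Thus $\chi_E$ contains one irreducible factor of each $\chi_j$. The number $\zeta^*_{R_E}$ does not depend on the choice.
\item $v_\chi=D^rn^{r-1}\prod_{j=0}^rn_j$, and $F$ has $r_2$ complex places.
\item $w_n$ is the product over $v|\infty$ of the volumes of the Euclidean unit balls of $F_v^d$. As in \cite{CD}, $\R$ carries Lebesgue measure and $\mathbb C$ twice Lebesgue measure.
\item $\Lambda_F(s)=\zeta_F(s)\prod_{v|\infty}\Gamma_v(s)$, with $\Gamma_v(s)=\pi^{-s/2}\Gamma(s/2)$ at real places and $\Gamma_v(s)=2(2\pi)^{-s}\Gamma(s)$ at complex places.
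\end{itemize}
\end{thm}

\begin{remark}[A correction]\label{rem:delta}
In \cite[Theorem 1.2]{CD} the term of $E$ carries a factor $\delta(E)=\prod_{v<\infty}\delta_v(E)$, and Theorem \ref{thm:main} is that statement with $\delta(E)=1$. The number $\delta_v(E)$ arises in \cite[Section 9]{CD} as the ratio of two measure constants, one for $\SL_n$ and one for an endoscopic group. The endoscopic group is the kernel of $\RN_{E/F}\circ\det$, so both constants equal $[\CO_v^\times:\RN_{K_v/F_v}\CO_{K_v}^\times]^{-1}$ and the ratio is $1$. The value printed there,
\begin{equation}\label{eq:delta}
[\CO_{E_v}^1:\CO_{E_v}^1\cap\RN_{K_v/E_v}\CO_{K_v}^\times],\qquad \CO_{E_v}^1=\ker(\RN_{E_v/F_v}:\CO_{E_v}^\times\to\CO_v^\times),
\end{equation}
is what one gets from $\det$ in place of $\RN_{E/F}\circ\det$. Example \ref{ex:delta} shows that the formula is false with the value \eqref{eq:delta}. Theorem \ref{thm:Q} is not affected.
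\end{remark}

For $F=\Q$, the constant goes back to \cite{EMS} and Shah \cite{Sh} when $\chi$ is irreducible, and to \cite{SZ} when $\chi$ splits. Over a number field, Wei and Xu \cite{WX} treated irreducible $\chi$ by a sum over the Brauer group of $X$, and Jeon--Lee \cite{JL} and Lee \cite{Lee} recognized its terms as $\kappa$-orbital integrals. Cai and Deng extended this method to all regular $\chi$, starting from Zhang's equi-distribution theorem. Recently Luo, Song and Zeng \cite{LSZ} allowed multiple roots, taking the value of $C(\chi)$ for regular $\chi$ from \cite{CD}.

Our proof has four steps.
\begin{enumerate}
\item Conjugacy classes in $X(\CO)$ correspond to the ideal classes of $R$ which are free over $\CO$. The count unfolds to an average of translates of their $K_\infty^\times$-orbits in the space of lattices.
\item Near a regular nilpotent direction, a matrix of size $T$ in $X(F_\infty)$ is a bounded conjugate of $a_T\gamma a_T^{-1}$, for one explicit diagonal matrix $a_T$. So only translates by $a_T$ matter. Their limits are invariant under the unipotent centralizer of a regular nilpotent element.
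\item One upper bound for Siegel transforms excludes both escape of mass and all the proper homogeneous measures in Ratner's theorem. The part of the orbit which contributes is described by a Voronoi cell, whose volume $v_\chi$ is a determinant.
\item Freeness over $\CO$ is detected by the characters $\psi$ of the class group of $F$. With the twisted zeta values of Section \ref{sec:zeta}, this gives
\begin{equation}\label{eq:psi}
C(\chi)=c_\chi\sum_\psi\zeta_R^*(\psi).
\end{equation}
Finally, $\zeta_R^*(\psi)$ is $0$ or $\zeta_{R_E}^*$, where $E$ is the class field of $\psi$.
\end{enumerate}

Beyond classical facts, two theorems are quoted: Ratner's measure classification (Theorem \ref{thm:ratner}) and Waldspurger's fundamental lemma for unit elements (Theorem \ref{thm:fl}). The proof in \cite{CD} rests on both, the first through Zhang's theorem and the second in its version for the whole Hecke algebra. We need the second neither for Theorem \ref{thm:Q} nor for \eqref{eq:psi}. No result of \cite{CD,EMS,SZ,Zh,LSZ,Yun} is used. In particular we need no linearization, quantitative non-divergence, Galois cohomology or comparison of adelic measures.

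Several of the devices are borrowed. Step (1) combines \cite{LM} with the method of \cite{DRS,EM}, as in \cite{EMS,Sh}. Regular nilpotent elements appear in this problem in \cite{Sh,Sa}, and truncation by polytopes is due to \cite{SZ,Zh}. Controlling torus orbits by Hecke's unfolding of the Siegel transform is an idea of \cite{ELMV}. The closest precedent for steps (2) and (3) is \cite{LSZ}. That paper also uses cyclic bases, and it also rules out proper homogeneous measures by bounding the mass of lattices with a vector near a limiting kernel. It works with invariant flags and shears; for torus orbits the bound takes a few lines (Lemma \ref{lem:siegel}).

\section{Haar measures}\label{sec:haar}

For $n=1$ both sides of \eqref{eq:asymp} are eventually $1$, so we assume $n\ge2$.

Put $F_\infty=F\otimes\R$, and use the subscript $\infty$ in the same way for any $F$-vector space. Let $|\cdot|_v$ be the module of $F_v$, $|\cdot|=\prod_{v|\infty}|\cdot|_v$, and $F_\infty^1=\{z:|z|=1\}$. The symbol $d^+$ denotes the additive measure of Theorem \ref{thm:main} and its products. The covolume of $\CO$ in $F_\infty$ is $|\Delta_F|^{1/2}$.

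The basis $1,\gamma,\dots,\gamma^{n-1}$ identifies $K_\infty$ with $F_\infty^n$ and $R$ with $\CO^n$. Elements of $K_\infty$ act by multiplication, so that $\gamma$ becomes the companion matrix of $\chi$. Put
\[G=\GL_n(F_\infty),\quad G_1=\SL_n(F_\infty),\quad \Gamma=\GL_n(\CO),\quad S=K_\infty^\times\subset G.\]
We regard $G/\Gamma$ as the space of free $\CO$-lattices $L=gR$ in $F_\infty^n$, and identify $G/S$ with $X(F_\infty)$ by $g\mapsto g\gamma g^{-1}$. We use the Haar measures $dg=|\det g|^{-n}d^+g$ on $G$ and $dt=|\det t|^{-1}d^+t$ on $S$, and the quotient measure $\mu$ on $X(F_\infty)$.

Let $V_n$ be the volume of $\{0\le\log|\det g|\le1\}$ in $G/\Gamma$. The class number formula says that $V_1=|\Delta_F|^{1/2}h_F^{-1}\Res_{s=1}\zeta_F(s)$. By Siegel's formula (see \cite{We}), $G_1/\SL_n(\CO)$ has volume $|\Delta_F|^{(n^2-1)/2}\prod_{k=2}^n\zeta_F(k)$ for $d^+g/d^+(\det g)$. Hence
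\begin{equation}\label{eq:V}
V_n=|\Delta_F|^{n^2/2}h_F^{-1}\Res_{s=1}\zeta_F(s)\prod_{k=2}^n\zeta_F(k).
\end{equation}

Let $U=\prod_{v|\infty}U_v$, where $U_v$ is $\mathrm O(n)$ or $\mathrm U(n)$, with probability Haar measure $dk$. Put
\begin{equation}\label{eq:beta}
\beta_{n,v}=\prod_{i=1}^n\frac{\Gamma_v(1)}{\Gamma_v(i)},\qquad
\beta=\prod_{v|\infty}\beta_{n,v}=\pi^{-nr_2}\prod_{v|\infty}\prod_{i=1}^n\Gamma_v(i)^{-1}.
\end{equation}
Given block sizes $l_i$ with sum $n$, write $g\in\GL_n(F_v)$ as $kb\diag(g_i)$, with $k\in U_v$, $b$ block upper unipotent and $g_i\in\GL_{l_i}(F_v)$. The Iwasawa integration formula is
\begin{equation}\label{eq:iwasawa}
dg=\frac{\beta_{n,v}}{\prod_i\beta_{l_i,v}}\;dk\,d^+b\prod_idg_i.
\end{equation}
To check the constant when all $l_i=1$, integrate $|\det g|_v^n\exp(-[F_v:\R]\pi\|g\|_v^2)$. The result is $1$ for $dg$, and $\prod_i\Gamma_v(i)/\Gamma_v(1)$ for $dk\,d^+b\prod dg_i$. The general constant follows by applying this case to each $g_i$.

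\section{A counting formula}\label{sec:count}

In this section the count is rewritten in terms of ideal classes.

A fractional ideal is an $R$-submodule $M\subset K$ which is a lattice in $K_\infty$. There are finitely many modulo $K^\times$, and $\Aut(M)=\{a\in K^\times:aM=M\}$ has finite index in $\CO_K^\times$. Let $\CM$ be a set of representatives of the classes which are free over $\CO$.

The bilinear form on $K$ which sends $(a,b)$ to the coefficient of $\gamma^{n-1}$ in $ab$ is unimodular on $R$. It follows that
\begin{equation}\label{eq:dual}
M'=\{a\in K:aM\subset R\}\quad\text{is the dual lattice of $M$ for this form.}
\end{equation}
It also follows that $\Hom_\Z(R,\Z)\cong\Hom_\Z(\CO,\Z)\otimes_\CO R$ is invertible.

Define $\lambda:S\to\R^{r+1}$ by $\lambda(t)=(\log|\RN_{K_j/\Q}t_j|)_j$, and put $S_0=\lambda^{-1}([0,1]^{r+1})$. By the unit theorem $S_0/\Aut(M)$ is compact. Define measures $\nu$ and $\nu_0$ on $G/\Gamma$ by
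\[\int\varphi\,d\nu=\sum_{M\in\CM}\int_{S/\Aut(M)}\varphi(tM)\,dt,\qquad
\int\varphi\,d\nu_0=\sum_{M\in\CM}\int_{S_0/\Aut(M)}\varphi(tM)\,dt,\]
and let $m_\chi$ be the total mass of $\nu_0$. For $y\in\R^{r+1}$, let $t(y)\in S$ act on $K_{j,\infty}$ by the scalar $e^{y_j/(Dn_j)}$. Then $\lambda(t(y))=y$, so
\begin{equation}\label{eq:slice}
\nu=\int_{\R^{r+1}}t(y)_*\nu_0\,dy.
\end{equation}
For $\varphi\ge0$ in $C_c(G/\Gamma)$, define a function on $X(F_\infty)$ by $I_\varphi(g\gamma g^{-1})=\int\varphi(gL)\,d\nu(L)$.

\begin{prop}\label{prop:unfold}
For every $T>0$,
\[\int_{G/\Gamma}\varphi(gR)\,\#\{A\in X(\CO):\|gAg^{-1}\|\le T\}\,dg=\int_{\|A\|\le T}I_\varphi(A)\,d\mu(A).\]
\end{prop}

\begin{proof}
Each $A\in X(F)$ equals $h^{-1}\gamma h$ for a unique $h\in K^\times\backslash\GL_n(F)$, and $A$ is integral exactly when $M=hR$ is stable under $\gamma$. Thus the $\Gamma$-orbits in $X(\CO)$ are indexed by $\CM$, and the stabilizer of $A$ is $h^{-1}\Aut(M)h$. Unfold the sum over one orbit and replace $g$ by $gh$. The result is the integral of $\varphi(gM)$ over those $g\in G/\Aut(M)$ with $\|g\gamma g^{-1}\|\le T$. Now integrate over $S/\Aut(M)$ first, and sum over $M$.
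\end{proof}

\section{An equi-distribution property}\label{sec:equi}

For $J\subset\{0,\dots,r\}$ put $n_J=\sum_{j\in J}n_j$, $y_J=\sum_{j\in J}y_j$ and $K_J=\prod_{j\in J}K_j\subset K$. Give $\CH=\{y\in\R^{r+1}:\sum_jy_j=0\}$ the measure $dy_1\cdots dy_r$ (mass one if $r=0$), and consider the polytope
\[P=\{y\in\CH: y_J\ge-\tfrac D2n_J(n-n_J)\text{ for all }J\}.\]
Call $Y\in M_n(F_\infty)$ regular nilpotent if at each place it is nilpotent with a single Jordan block. This section is devoted to the following theorem.

\begin{thm}\label{thm:equi}
Let $\varphi\ge0$ in $C_c(G/\Gamma)$ be invariant under $UF_\infty^1$, with $\int\varphi\,dg=1$.
\begin{enumerate}
\item[(a)] If $T\ge2$ and $\|A\|\le T$, then $I_\varphi(A)\ll_{\varphi}(\log T)^r$.
\item[(b)] If $A_i\in X(F_\infty)$, $T_i\to\infty$, and $A_i/T_i$ tends to a regular nilpotent matrix, then
\[(\log T_i)^{-r}I_\varphi(A_i)\longrightarrow\Vol(P)\,m_\chi/V_n.\]
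\end{enumerate}
\end{thm}

Put $a_T=T^{-(n-1)/2}\diag(1,T,\dots,T^{n-1})$. Then $\gamma_T=T^{-1}a_T\gamma a_T^{-1}$ is the companion matrix of $T^{-n}\chi(Tx)$. As $T\to\infty$ it tends to the companion matrix $u$ of $x^n$. Let
\[W=\{1+c_1u+\dots+c_{n-1}u^{n-1}:c_k\in F_\infty\}\subset G_1.\]

For $J\neq\emptyset$, let $d_J(g)$ be the factor by which $g\in G$ multiplies Euclidean volume on the real subspace $K_{J,\infty}$. For the full set $J$ this is $|\det g|$. For $t\in S$ and $T\ge1$,
\begin{equation}\label{eq:dJ}
d_J(gt)=e^{\lambda(t)_J}d_J(g),\qquad d_J(a_T)\asymp T^{Dn_J(n-n_J)/2}.
\end{equation}
The first formula is clear. For the second, $K_J$ has the basis $\gamma^k\prod_{j\notin J}\chi_j(\gamma)$, $0\le k<n_J$, given by monic polynomials of degrees $n-n_J,\dots,n-1$. Its wedge product therefore has coefficient $1$ on $\gamma^{n-n_J}\wedge\dots\wedge\gamma^{n-1}$. This is the eigenvector of $a_T$ with the largest eigenvalue, namely $T^{n_J(n-n_J)/2}$.

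For $\Phi\ge0$ in $C_c(F_\infty^n)$, the Siegel transform is $\widehat\Phi(L)=\sum_{0\ne\xi\in L}\Phi(\xi)$.

\begin{lem}\label{lem:siegel}
There is a constant $c_0$ such that, for all $g\in G$ and all such $\Phi$,
\[\int\widehat\Phi(gL)\,d\nu_0(L)\le c_0\sum_{J\ne\emptyset}\frac1{d_J(g)}\int_{gK_{J,\infty}}\Phi,\]
the integrals on the right being taken for Euclidean volume.
\end{lem}

\begin{proof}
Fix $M\in\CM$. Choose fractional ideals $\fa_j$ of $K_j$ with $M\subset\prod\fa_j$, and a compact set $\Omega=\prod\Omega_j\subset S$ whose image covers $S_0/\Aut(M)$. Each nonzero $\xi\in M$ lies in exactly one $K_J^\times$. The substitution $z=t\xi$ gives
\[\int_\Omega\sum_{\xi\in M\cap K_J^\times}\Phi(gt\xi)\,dt\ll\int_{K_{J,\infty}}\Phi(gz)\prod_{j\in J}\frac{\#(\fa_j\cap\Omega_j^{-1}z_j)}{|\RN_{K_j/\Q}z_j|}\,dz.\]
It suffices to bound each fraction. It is unchanged when $z_j$ is multiplied by a unit of $\CO_{K_j}$. By the unit theorem we may thus assume that $z_j$ has length $O(\rho)$, where $\rho^{Dn_j}=|\RN_{K_j/\Q}z_j|$. The numerator then counts nonzero points of $\fa_j$ in a ball of radius $O(\rho)$ about $0$. Their number is $O(\rho^{Dn_j})$ for every $\rho>0$.
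\end{proof}

\begin{thm}[Ratner \cite{Ra}]\label{thm:ratner}
Let $\Gamma_1$ be a discrete subgroup of a connected Lie group $G_1$, and $W\subset G_1$ a connected unipotent subgroup. Every ergodic $W$-invariant probability measure on $G_1/\Gamma_1$ is the $H$-invariant probability measure on a closed orbit of some closed subgroup $H\supset W$.
\end{thm}

\begin{lem}\label{lem:rigid}
Let $\sigma$ be a finite $W$-invariant measure on $G/\Gamma$ such that $L\cap\ker u^{n-1}=0$ for $\sigma$-almost every $L$. Then $\sigma$ is $G_1$-invariant.
\end{lem}

\begin{proof}
By ergodic decomposition we may take $\sigma$ ergodic. It then lives on one fibre of $\det:G/\Gamma\to F_\infty^\times/\CO^\times$, which is a $G_1$-orbit. Let $H\subset G_1$ be given by Theorem \ref{thm:ratner}, and choose $gR$ in the closed orbit with $gR\cap\ker u^{n-1}=0$. Replace $H,W,u$ by $g^{-1}Hg,g^{-1}Wg,g^{-1}ug$. Now $H\cap\Gamma$ is a lattice in $H$, and $F^n\cap\ker u^{n-1}=0$. We must show that $H=G_1$.

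Let $\mathbf L$ be the identity component of the Zariski closure of $H\cap\Gamma$ in the $\Q$-group $\Res_{F/\Q}\SL_n$. The Borel density theorem \cite[Section 4.7]{Mo} states that the Zariski closure of a lattice in a closed linear group contains all unipotent one-parameter subgroups of that group. So $W\subset\mathbf L(\R)$.

The vectors of $F^n$ fixed by the unipotent radical of $\mathbf L$ form a nonzero $F$-subspace $V$. The space $V_\infty$ is stable under $\mathbf L(\R)$, hence under $u$. If $\dim V<n$, then $u^{n-1}$ kills $V$, which is excluded. So $V=F^n$ and $\mathbf L$ is reductive.

By the Jacobson--Morozov theorem, $u$ belongs to an $\mathfrak{sl}_2$-triple in $\mathfrak l=\operatorname{Lie}\mathbf L(\R)$. As a module over this $\mathfrak{sl}_2$, the algebra $\mathfrak{sl}_n(F_\infty)$ is generated by the kernel of $\operatorname{ad}u$. That kernel is $\operatorname{Lie}W\subset\mathfrak l$, so $\mathfrak l=\mathfrak{sl}_n(F_\infty)$. Thus $H\cap\Gamma$ is Zariski dense, and $\operatorname{Lie}H$, which it normalizes, is an ideal. This ideal contains $u$, which is nonzero in every simple factor. Hence $H=G_1$.
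\end{proof}

\begin{prop}\label{prop:piece}
Let $y$ be an interior point of $P$ in $\CH$, let $T_i\to\infty$, and put $g_i=a_{T_i}t(y\log T_i)$. The measures $(g_i)_*\nu_0$ form a tight sequence, and each limit point $\sigma$ is $G_1$-invariant.
\end{prop}

\begin{proof}
We have $|\det g_i|=1$, and by \eqref{eq:dJ}, $d_J(g_i)\to\infty$ for every proper nonempty $J$. The integrals of a fixed $\Phi$ over linear subspaces are bounded, so Lemma \ref{lem:siegel} gives
\begin{equation}\label{eq:limsup}
\limsup_i\int\widehat\Phi(g_iL)\,d\nu_0(L)\le c_0\int_{F_\infty^n}\Phi.
\end{equation}
In particular, the mass of the lattices with a nonzero vector shorter than $\varepsilon$ has upper limit $O(\varepsilon^{Dn})$. The covolumes are bounded, so Mahler's criterion gives tightness. As $\widehat\Phi$ is continuous and nonnegative, \eqref{eq:limsup} also gives $\int\widehat\Phi\,d\sigma\le c_0\int\Phi$. The measure $\Phi\mapsto\int\widehat\Phi\,d\sigma$ on $F_\infty^n$ is therefore absolutely continuous, and vanishes on $\ker u^{n-1}$. That is, $L\cap\ker u^{n-1}=0$ for $\sigma$-almost every $L$.

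By Lemma \ref{lem:rigid}, it remains to prove $W$-invariance. Given $c_k\in F_\infty$, the elements $s_i=1+\sum_{k=1}^{n-1}c_k(\gamma/T_i)^k$ tend to $1$ in $S$. Hence $(s_i)_*\nu_0-\nu_0\to0$ in total variation. On the other hand,
\[g_is_ig_i^{-1}=1+\sum_kc_k\gamma_{T_i}^k\longrightarrow1+\sum_kc_ku^k.\]
So this element of $W$ preserves $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equi}]
Suppose that $M\in\CM$ and $\varphi(gtM)\ne0$. Then $gtM$ has covolume $\asymp1$ and no short vector. Minkowski's theorem, applied to $gt(M\cap K_J)$, gives a constant $c=c(\varphi)$ with
\begin{equation}\label{eq:window}
\lambda(t)_J+\log d_J(g)\ge-c\quad(J\neq\emptyset),\qquad\Big|\sum_j\lambda(t)_j+\log|\det g|\Big|\le c.
\end{equation}

(a) Let $A=g\gamma g^{-1}$. The projections onto the summands of $F_\infty^n=\bigoplus_jgK_{j,\infty}$ are fixed polynomials in $A$. Together they define a map to the orthogonal direct sum of these spaces, with Jacobian $\asymp|\det g|^{-1}\prod_jd_{\{j\}}(g)$. This quantity is therefore at most $T^{O(1)}$. By \eqref{eq:window}, the $r+1$ numbers $\lambda(t)_j+\log d_{\{j\}}(g)+c$ are nonnegative, and their sum is $O(\log T)$ and confined to an interval of length $2c$. So $\lambda(t)$ lies in a set of volume $O((\log T)^r)$, which proves (a).

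(b) Choose a cyclic vector $\xi$ for the limit of $A_i/T_i$, and let $h_i$ be the matrix with columns $(A_i/T_i)^k\xi$, $0\le k<n$. Then $h_i$ tends to some $h\in G$, and $(A_i/T_i)h_i=h_i\gamma_{T_i}$ by Cayley--Hamilton. Thus $A_i=(h_ia_{T_i})\gamma(h_ia_{T_i})^{-1}$ for large $i$.

Put $\wt\varphi(L)=\int_\R\varphi(e^{s/(Dn)}L)\,ds$, a bounded continuous function. In \eqref{eq:slice}, write the variable as $y\log T_i+s(n_j/n)_j$ with $y\in\CH$ and $s\in\R$. We get
\[(\log T_i)^{-r}I_\varphi(A_i)=\int_\CH\Psi_i(y)\,dy,\qquad\Psi_i(y)=\int\wt\varphi\big(h_ia_{T_i}t(y\log T_i)L\big)\,d\nu_0(L).\]
The $\Psi_i$ are uniformly bounded. By \eqref{eq:window} only bounded $s$ contribute, and then by \eqref{eq:dJ} and \eqref{eq:window}, $\Psi_i(y)=0$ unless
\[y_J\ge-\tfrac D2n_J(n-n_J)-O(1/\log T_i)\quad\text{for all }J.\]
By dominated convergence, it suffices to show that $\Psi_i(y)\to m_\chi/V_n$ for $y$ interior to $P$.

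By Proposition \ref{prop:piece}, every limit point of $\Psi_i(y)$ is $\int\wt\varphi\,d(h_*\sigma)$, where $h_*\sigma$ is $G_1$-invariant of mass $m_\chi$. The group $UF_\infty^\times$ preserves $\wt\varphi$ and permutes the $G_1$-orbits transitively. So $\wt\varphi$ has the same mean on all $G_1$-orbits, and hence for all finite $G_1$-invariant measures. Using $dg$ on $\{0\le\log|\det g|\le1\}$, we see that this mean is $1/V_n$.
\end{proof}

\section{The volume of the polytope}

The volume of $P$ was found in \cite{CD} by means of zonotopes and spanning trees. We observe instead that $P$ is a Voronoi cell, by the standard argument for lattices of Voronoi's first kind \cite{CS}.

\begin{prop}\label{prop:polytope}
We have $\Vol(P)=v_\chi$.
\end{prop}

\begin{proof}
By scaling we may take $D=1$. Give $\CH$ the inner product $\langle y,z\rangle=\sum_jy_jz_j/n_j$. For $p\in\Z^{r+1}$ define $b(p)\in\CH$ by $b(p)_j=n_j\sum_in_i(p_j-p_i)$. Then $\langle y,b(p)\rangle=n\sum_jp_jy_j$ for $y\in\CH$. The Voronoi cell of the lattice $b(\Z^{r+1})$ is therefore defined by
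\begin{equation}\label{eq:voronoi}
\sum_jp_jy_j\ge-\frac12\sum_{i<j}n_in_j(p_i-p_j)^2\qquad(p\in\Z^{r+1}).
\end{equation}
For $p\in\{0,1\}^{r+1}$ these are the inequalities of $P$. Conversely, add the inequalities of $P$ for the sets $J=\{j:p_j\ge k\}$, $\min p<k\le\max p$. This gives $\sum_jp_jy_j\ge-\frac12\sum_{i<j}n_in_j|p_i-p_j|$, which implies \eqref{eq:voronoi}.

So $\Vol(P)$ is the covolume of the lattice. Since $b(1,\dots,1)=0$, the images of the last $r$ coordinate vectors form a basis, and
\[\Vol(P)=\det\big(nn_i\delta_{ij}-n_in_j\big)_{1\le i,j\le r}=n^r\,n_1\cdots n_r\Big(1-\frac{n_1+\dots+n_r}n\Big)=n^{r-1}\prod_{j=0}^rn_j.\qedhere\]
\end{proof}

\section{Archimedean orbital integrals}

Let $\fn$ be the space of strictly upper triangular matrices over $F_\infty$. We need the Schur decomposition in the following form; compare \cite{EMS,Sh,Ed}. Resultants are denoted by $\res$.

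\begin{prop}\label{prop:schur}
The measure $\mu$ is the image of $\beta\,dk\,d^+Y$ under a map
\[U\times\fn'\to X(F_\infty),\qquad(k,Y)\mapsto k(Y+\epsilon(Y))k^{-1}.\]
Here $\epsilon$ is bounded and measurable, and $\fn'\subset\fn$ is defined by finitely many conditions of the form $|Y_{i,i+1}|_v\ge c$.
\end{prop}

\begin{proof}
We work at one place $v$. Factor $\chi=\prod f_i$ into irreducibles over $F_v$, of degrees $l_i\le2$. Let $\mu_i$ be the analogue of $\mu$ for $f_i$, and put $\varrho=\prod_{i<j}|\res(f_i,f_j)|_v$. In the power bases, the determinant of $F_v[x]/(\chi)\to\prod F_v[x]/(f_i)$ has module $\varrho$. So $dt=\varrho^{-1}\prod dt_i$. Conjugate $\gamma$ to block diagonal form by this isomorphism. By \eqref{eq:iwasawa}, $\mu$ is the image of
\[\varrho\,\beta_{n,v}\,dk\,d^+b\prod_i\beta_{l_i,v}^{-1}\,d\mu_i(B_i)\]
under $(k,b,B)\mapsto kbBb^{-1}k^{-1}$, where $B=\diag(B_i)$.

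The $(i,j)$ block of $bBb^{-1}-B$ is $b_{ij}B_j-B_ib_{ij}$ plus terms involving blocks of $b$ nearer to the diagonal. Hence $b\mapsto bBb^{-1}-B$ is a bijection onto the strictly upper block triangular matrices, and it carries $\varrho\,d^+b$ to the additive measure. This finishes the proof if all $l_i=1$. In general it reduces us to $F_v=\R$ and $\chi=(x-a)^2+c^2$ with $c>0$, since rotations of the blocks can be absorbed in $k$.

In that case the group of matrices $p=\left(\begin{smallmatrix}1&p_1\\0&p_2\end{smallmatrix}\right)$ acts simply transitively on $G/S$, and $(p,t)\mapsto pt$ has Jacobian $1$ at the identity. So $\mu$ is the left Haar measure $dp_1dp_2/|p_2|$, where $(p_1,p_2)$ is the first column of $A=p\gamma p^{-1}$. Write
\[A=a+\begin{pmatrix}\rho\cos\theta&\rho\sin\theta+s\\ \rho\sin\theta-s&-\rho\cos\theta\end{pmatrix},\qquad\rho=\sqrt{s^2-c^2},\quad|s|\ge c.\]
Then $\partial(p_1,p_2)/\partial(s,\theta)=s-\rho\sin\theta=-p_2$, so $\mu=ds\,d\theta$. Conjugation by $\mathrm{SO}(2)$ translates $\theta$. When $\sin\theta$ is the sign of $s$, we have $A=\left(\begin{smallmatrix}0&\tau\\0&0\end{smallmatrix}\right)+O(1)$ with $\tau=2s$. Thus $\mu$ is the image of $\pi\,dk\,d\tau$ on $|\tau|\ge2c$, and $\pi=\beta_{2,v}$.
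\end{proof}

\section{Nonarchimedean orbital integrals}\label{sec:local}

Fix a finite place $v$, with uniformizer $\varpi$ and residue cardinality $q$. Let $\wt F/F_v$ be unramified of degree $e$, with integers $\wt\CO$, and let $\psi$ be a character of $F_v^\times$ whose kernel is the group of norms from $\wt F$.

For a regular monic $f\in\CO_v[x]$, put $R_f=\CO_v[x]/(f)$ and $K_f=F_v[x]/(f)$, and again write $\gamma$ for the class of $x$. For an $\CO_v$-lattice $M=gR_f$ in $K_f$, put $\psi(M)=\psi(\det g)$. Define
\[Z(f,\psi)=\sum_I\psi(I)\,[R_f:I]^{-1},\]
the sum being over the ideals of finite index. For polynomials over $\wt\CO$ we use the same notation with base field $\wt F$. Say that $f$ is admissible if $\psi$ is trivial on the norms from $K_f^\times$.

\begin{prop}\label{prop:local}
The series $Z(f,\psi)$ converges absolutely. Moreover:
\begin{enumerate}
\item[(a)] If $f=f_1f_2$ is admissible, then $Z(f,\psi)=Z(f_1,\psi)Z(f_2,\psi)$.
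\item[(b)] If $f=\RN_{\wt F/F_v}\wt f$ for a monic $\wt f\in\wt\CO[x]$, then $Z(f,\psi)=Z(\wt f,1)$.
\end{enumerate}
\end{prop}

Let $\Pi\subset K_f^\times$ be generated by one uniformizer from each field factor. It acts freely, with finitely many orbits, on the $\gamma$-stable lattices. Give $K_f$ the additive measure with $\Vol(R_f)=1$. For $\psi=1$ the next lemma is due to Yun \cite{Yun}.

\begin{lem}\label{lem:lattices}
If $f$ is admissible, then $\Vol(\CO_{K_f}^\times)\,Z(f,\psi)=\sum_{M\bmod\Pi}\psi(M)$, where $M$ runs over the $\gamma$-stable lattices.
\end{lem}

\begin{proof}
Let $da=d^+a/|\RN_{K_f/F_v}a|_v$. By the local form of \eqref{eq:dual},
\[\int_{a\in K_f^\times,\ aM\subset R_f}[R_f:aM]^{-1}\,da=\Vol(M)\Vol(M')=1.\]
Multiply by $\psi(M)=\psi(aM)$ and sum over $M$ modulo $\Pi$. The left side becomes the integral over $K_f^\times/\Pi$ of a sum over all $M$, and that sum is $Z(f,\psi)$ for every $a$. The case $\psi=1$ shows that the series converges absolutely for every $f$.
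\end{proof}

We state the fundamental lemma only for the elements we need. It is due to Waldspurger \cite{Wa}; see Hales \cite{Ha} for arbitrary residue characteristic, and \cite[Section 3]{HH} for this form of the transfer factor.

\begin{thm}[Fundamental lemma]\label{thm:fl}
Embed $\GL_m(\wt F)$ in $\GL_{em}(F_v)$ by an $\CO_v$-basis of $\wt\CO^m$. Let $\gamma\in\GL_m(\wt\CO)$ have characteristic polynomial $\wt f$, with $f=\RN_{\wt F/F_v}\wt f$ irreducible. Let $\wt f_1,\dots,\wt f_e$ be the conjugates of $\wt f$, and $b$ the valuation of $\prod_{i<j}\res(\wt f_i,\wt f_j)$. Then
\[\int_{K_f^\times\backslash\GL_{em}(F_v)}1_{\GL_{em}(\CO_v)}(g^{-1}\gamma g)\,\psi(\det g)\,dg
=(\psi(\varpi)q)^b\int_{K_f^\times\backslash\GL_m(\wt F)}1_{\GL_m(\wt\CO)}(g^{-1}\gamma g)\,dg,\]
where $\GL_{em}(\CO_v)$, $\GL_m(\wt\CO)$ and $\CO_{K_f}^\times$ are given volume one.
\end{thm}

\begin{proof}[Proof of Proposition \ref{prop:local}]
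(a) This is parabolic descent. Put $\varrho=|\res(f_1,f_2)|_v^{-1}$. A $\gamma$-stable lattice $M\subset K_{f_1}\times K_{f_2}$ is given by the stable lattices $M_1=M\cap K_{f_1}$ and $M_2=\mathrm{pr}_2M$, together with a map $\eta\in\Hom_{\CO_v}(M_2,K_{f_1}/M_1)$ commuting with $\gamma$. The operator $\eta\mapsto\gamma\eta-\eta\gamma$ on $\Hom_{\CO_v}(M_2,M_1)$ has determinant $\pm\res(f_1,f_2)$. So there are $\varrho$ such maps.

The inclusion $R_f\subset R_{f_1}\times R_{f_2}$ also has determinant $\pm\res(f_1,f_2)$, and the resultant is a norm from $K_{f_1}$. Hence
\[\psi(M)=\psi(M_1)\psi(M_2),\qquad\Vol(\CO_{K_f}^\times)=\varrho\Vol(\CO_{K_{f_1}}^\times)\Vol(\CO_{K_{f_2}}^\times).\]
The two factors $\varrho$ cancel in Lemma \ref{lem:lattices}.

(b) Here $K_f=K_{\wt f}$ is an $\wt F$-algebra, so $f$ is admissible. By (a), over $F_v$ and over $\wt F$, we may assume that it is a field. One of $\gamma$, $\gamma+1$ is then a unit, and both generate the same rings. So we may assume that $\gamma$ is a unit.

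We have $\disc f=\pm\RN_{\wt F/F_v}(\disc\wt f)\prod_{i<j}\res(\wt f_i,\wt f_j)^2$. As $\wt F$ is unramified, the first factor generates the discriminant of $R_{\wt f}$ over $\CO_v$. Therefore $[R_{\wt f}:R_f]=q^b$ and $\psi(R_{\wt f})=\psi(\varpi)^{-b}$.

Apply Theorem \ref{thm:fl} with $\wt\CO^m=R_{\wt f}$. Both integrals are sums over the $\gamma$-stable lattices $M=gR_{\wt f}$ modulo $\Pi$, and $\psi(\det g)=\psi(\varpi)^b\psi(M)$. We obtain
\[\sum_{M\bmod\Pi}\psi(M)=q^b\,\#\{M\bmod\Pi:\ R_{\wt f}M=M\}.\]
The measure normalized by $R_f$ is $q^b$ times the one normalized by $R_{\wt f}$. So Lemma \ref{lem:lattices}, for $f$ and for $\wt f$, gives (b).
\end{proof}

\section{Ideal classes and Dedekind zeta values}\label{sec:zeta}

We now compute the mass $m_\chi$. For an ideal $I\subset R$ of finite index, define the ideal $\fs(I)\subset\CO$ by $\bigwedge^n_\CO I=\fs(I)\bigwedge^n_\CO R$. For a character $\psi$ of the class group of $F$, put
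\[\zeta_R(s,\psi)=\sum_I\psi(\fs(I))\,[R:I]^{-s},\qquad\zeta_R^*(\psi)=\lim_{s\to1^+}(s-1)^{r+1}\zeta_R(s,\psi).\]
Class field theory attaches to $\psi$ a cyclic extension $E_\psi/F$, unramified at all places. Each such extension $E$ comes from exactly $\phi([E:F])$ characters.

\begin{prop}\label{prop:twist}
Let $E=E_\psi$. If $E$ embeds over $F$ in every $K_j$, then $\zeta_R^*(\psi)=\zeta_{R_E}^*$ for any choice of the embeddings. Otherwise $\zeta_R^*(\psi)=0$.
\end{prop}

\begin{proof}
The series $\zeta_R(s,\psi)$ is an Euler product over the finite places of $F$. The factor at $v$ converges absolutely for $s\ge1$. Its value at $1$ is $Z(\chi,\psi_v)$, where $\psi_v$ is the local component of $\psi$. For almost all $v$ the order $R$ is maximal at $v$, and the factor is that of the product of Hecke $L$-functions $\prod_jL(s,\psi\circ\RN_{K_j/F})$. The $j$-th function has a pole at $1$ only if $\psi\circ\RN_{K_j/F}=1$, that is, only if $E$ embeds in $K_j$. This proves the second assertion.

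In the remaining case, $\zeta_R(s,\psi)$ and $\zeta_{R_E}(s)$ both share almost all their factors with $\prod_j\zeta_{K_j}(s)$. So it suffices to compare their factors at $s=1$. Identify all the completions $E_w$, $w|v$, with one field $\wt F$, and let $\wt f_w\in\wt\CO[x]$ be the image of $\chi_E$ at $w$. The kernel of $\psi_v$ is the norm group of $\wt F$, and $\chi=\RN_{\wt F/F_v}\prod_w\wt f_w$. Proposition \ref{prop:local} gives $Z(\chi,\psi_v)=\prod_wZ(\wt f_w,1)$, which is the factor of $\zeta_{R_E}$.
\end{proof}

\begin{prop}\label{prop:mass}
We have $m_\chi=|\Delta_F|^{n/2}h_F^{-1}\sum_\psi\zeta_R^*(\psi)$.
\end{prop}

\begin{proof}
By Steinitz's theorem, $I$ is free over $\CO$ exactly when $\fs(I)$ is principal. Sorting the free ideals into classes gives
\[h_F^{-1}\sum_\psi\zeta_R(s,\psi)=\sum_{M\in\CM}\Big(\frac{\covol R}{\covol M}\Big)^s\sum_{a\in(M'\cap K^\times)/\Aut(M)}|\RN_{K/\Q}a|^{-s}.\]
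For any subgroup $\mathcal E\subset\Aut(M)$ of finite index,
\[\lim_{s\to1^+}(s-1)^{r+1}\sum_{a\in(M'\cap K^\times)/\mathcal E}|\RN_{K/\Q}a|^{-s}=\frac{\Vol(S_0/\mathcal E)}{\covol M'}.\]
When $K$ is a field, this is Dedekind's count of lattice points in a fundamental cone, which applies equally to an $\mathcal E$-stable coset of a lattice. In general, $M'$ is a finite union of cosets of a product lattice $\prod\fa_j$. Shrinking $\mathcal E$ multiplies both sides by the index, so we may take for $\mathcal E$ a product group which preserves each coset. The sum over each coset then factors into $r+1$ sums of the first kind.

By \eqref{eq:dual}, $\covol M\cdot\covol M'=(\covol R)^2$. So the class of $M$ contributes $\Vol(S_0/\Aut(M))/\covol R$ to the leading coefficient. Finally, $\covol R=|\Delta_F|^{n/2}$.
\end{proof}

\section{The proof of the main theorem}

Let $\varphi$ be as in Theorem \ref{thm:equi}. In Proposition \ref{prop:schur} replace $Y$ by $TY$, and put $A_T=k(TY+\epsilon(TY))k^{-1}$. Then
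\[\frac1{T^{Dd}(\log T)^r}\int_{\|A\|\le T}I_\varphi(A)\,d\mu(A)=\beta\iint_{TY\in\fn',\ \|A_T\|\le T}\frac{I_\varphi(A_T)}{(\log T)^r}\,dk\,d^+Y.\]
On the right $Y$ stays bounded, and so does the integrand, by Theorem \ref{thm:equi}(a). For almost every $Y$, we have $\|Y\|\ne1$ and all $Y_{i,i+1}$ are nonzero at all places. For such $Y$ we have $TY\in\fn'$ for large $T$, and $A_T/T$ tends to the regular nilpotent matrix $kYk^{-1}$. The set $\{Y\in\fn:\|Y\|\le1\}$ has volume $w_n$. By Theorem \ref{thm:equi}(b), Proposition \ref{prop:polytope} and dominated convergence, the expression tends to
\[C=\beta\,w_n\,v_\chi\,m_\chi/V_n.\]

Let $\eta>1$. We can choose $\varphi$ supported on lattices $gR$ such that conjugation by $g$ changes norms by a factor between $\eta^{-1}$ and $\eta$. Indeed, it suffices to average a bump function at $R$ over the compact group $U\times(F_\infty^1/\CO^\times)$. Proposition \ref{prop:unfold} then gives
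\[N(X,T/\eta)\le\int_{\|A\|\le T}I_\varphi(A)\,d\mu(A)\le N(X,\eta T).\]
Letting $T\to\infty$ and then $\eta\to1$ proves \eqref{eq:asymp} with $C(\chi)=C$.

By \eqref{eq:V}, \eqref{eq:beta} and Proposition \ref{prop:mass},
\[C(\chi)=\frac{\beta\,w_n\,v_\chi}{|\Delta_F|^d\Res_{s=1}\zeta_F(s)\prod_{k=2}^n\zeta_F(k)}\sum_\psi\zeta_R^*(\psi)=c_\chi\sum_\psi\zeta_R^*(\psi).\]
This is \eqref{eq:psi}. For $F=\Q$ only $\psi=1$ occurs and $\Res_{s=1}\Lambda_\Q(s)=1$, which gives Theorem \ref{thm:Q}. In general, group the characters according to $E_\psi$ and apply Proposition \ref{prop:twist}. This gives Theorem \ref{thm:main}.\qed

\medskip

We end with the example announced in Remark \ref{rem:delta}. It does not depend on the fundamental lemma.

\begin{example}\label{ex:delta}
Let $F=\Q(\sqrt{-5})$, so that $h_F=2$, and let
\[\chi=x^4-(2+\sqrt{-5})x^2+\sqrt{-5}.\]
The element $\alpha=\gamma^2$ is a root of $y^2-(2+\sqrt{-5})y+\sqrt{-5}$, which has discriminant $-1$. So $E=F(\alpha)=F(\sqrt{-1})$ is the Hilbert class field, $\CO_E=\CO[\alpha]$ and $R_E=R$. Every ideal $I$ of $R$ is an $\CO_E$-module, so $\fs(I)$ is a norm from $E$ and is principal. Thus $\zeta_R(s,\psi)=\zeta_R(s)$ for both characters, and \eqref{eq:psi} gives $C(\chi)=2c_\chi\zeta_R^*$.

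Modulo $v=(\sqrt{-5})$ the quadratic polynomial becomes $y(y-2)$. Hence $E_v=F_v\times F_v$, and $\alpha$ is a uniformizer in one factor and a unit in the other. So $K=E(\sqrt\alpha)$ is a field, and
\[\RN_{K_v/E_v}\CO_{K_v}^\times=(\CO_v^\times)^2\times\CO_v^\times,\qquad\CO_{E_v}^1=\{(z,z^{-1}):z\in\CO_v^\times\},\]
where $(\CO_v^\times)^2$ is the subgroup of squares. The index \eqref{eq:delta} is $2$. With that value of $\delta_v(E)$, the formula would give at least $3c_\chi\zeta_R^*$.
\end{example}

\end{document}
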